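\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\muCZ}{\mu_{\mathrm{CZ}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\pP}{{\mathcal P}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}

\title[Explicit Finite Energy Foliations]{Explicit Finite Energy Foliations
for Overtwisted Contact Structures}
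\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wendl's theorem that every closed overtwisted
contact $3$--manifold has a stable finite energy foliation of Morse-Bott
type. The leaves are written down directly, as graphs of a subharmonic
function over the fibers of a braid complement, and their stability follows
from Stokes' theorem. No holomorphic curve has to be perturbed, and neither
compactness nor intersection theory is used. One clause of the original
statement, that there is only one nondegenerate asymptotic orbit, needs a
correction: we prove it for $S^3$, disprove it for the Poincar\'e sphere,
and obtain in general the number of orbits that the original construction
produces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Definitions and main result}
\label{subsec:main}

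Hofer, Wysocki and Zehnder \cite{HWZ03} used foliations by punctured
holomorphic curves to study Reeb flows on the tight $3$--sphere. Wendl
\cite{Wen08} then showed that such foliations exist, for suitably chosen
data, on all closed overtwisted contact $3$--manifolds. Our purpose is to
obtain his result by an elementary construction.

Closed $3$--manifolds will be connected and oriented, and contact structures
positive and cooriented. By the Lickorish-Wallace theorem
\cite{Lic62,Wal60}, each such manifold results from integral surgery on a
link in~$S^3$, so the following applies to all of them.

\begin{thm}
\label{thm:main}
Let $M$ be obtained by integral surgery on a link in $S^3$ with $n\ge0$
components, and let $\xi$ be any overtwisted contact structure on~$M$. For
some contact form $\lambda$ defining $\xi$ and some admissible complex
multiplication $J$, there is a stable finite energy foliation of Morse-Bott
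type for $(M,\lambda,J)$ with these properties:
\begin{enumerate}
\item Its asymptotic orbits form one or more Morse-Bott tori and exactly
$n+1$ nondegenerate orbits.
\item Each leaf other than an orbit cylinder is a punctured sphere of
index~$2$, whose punctures are all positive and are asymptotic to distinct,
simply covered orbits.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.1]{Wen08} except in one respect: that statement
has ``precisely one'' nondegenerate orbit where ours has $n+1$. The two
agree for $M=S^3$. In general the construction of \cite{Wen08} also yields
$n+1$, because the core of each topologically nontrivial surgery becomes a
nondegenerate asymptotic orbit \cite[\S4.2]{Wen08}. The change cannot be
avoided.

\begin{prop}
\label{prop:one}
Suppose an integral homology $3$--sphere carries a stable finite energy
foliation of Morse-Bott type that has property~(2) and exactly one
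nondegenerate asymptotic orbit. Then it is simply connected.
\end{prop}

Thus the count ``precisely one'' is false for every overtwisted contact
structure on the Poincar\'e sphere. All the other assertions of Wendl's
theorem are proved here as stated.

We use the definitions of \cite[\S1.1]{Wen08}, which we now recall, with the
normalization $S^1=\RR/2\pi\ZZ$. Let $X$ be the Reeb vector field of
$\lambda$, and $\pi:TM\to\xi$ the projection along~$X$. A complex structure
$J$ on $\xi$ is \emph{admissible} if $d\lambda(v,Jv)>0$ for $v\ne0$. It
extends to an $\RR$--invariant almost complex structure $\tilde J$ on
$\RR\times M$ with $\tilde J\p_a=X$, where $a$ is the coordinate on~$\RR$.
A \emph{finite energy surface} is a $\tilde J$--holomorphic map
$\tilde u=(a,u):\dot\Sigma\to\RR\times M$, defined on the complement of a
finite set $\Gamma$ in a closed Riemann surface, for which
$$
E(\tilde u)=\sup_\varphi\int_{\dot\Sigma}\tilde u^*d(\varphi\lambda)<\infty.
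$$
Here $\varphi$ ranges over smooth nondecreasing functions $\RR\to[0,1]$.
The simplest example is the \emph{orbit cylinder} $\RR\times P$ over a
closed Reeb orbit~$P$.

A closed orbit, parametrized by $S^1$ with velocity $cX$ for a constant
$c>0$, has an \emph{asymptotic operator} $\bA=-cJ\mathcal L_X$, acting on
sections of $\xi$ along the orbit. The orbit is \emph{nondegenerate} if
$\ker\bA=0$. A \emph{Morse-Bott torus} is an embedded torus filled by closed
orbits of equal period with $\dim\ker\bA=1$. Our surfaces will converge at
each puncture $z$ to an orbit $P_z$ of one of these two kinds, with
$a\to\pm\infty$; the sign splits $\Gamma$ into $\Gamma^+$ and~$\Gamma^-$.
Given a trivialization of $\xi$ along an orbit, let $\muCZ^\pm$ be the
Conley-Zehnder index of $\bA\pm\epsilon$ for small $\epsilon>0$. The
\emph{index} of $\tilde u$ is
\begin{equation}
\label{eqn:index}
\ind(\tilde u)=-\chi(\dot\Sigma)+2c_1(u^*\xi)
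+\sum_{z\in\Gamma^+}\muCZ^-(P_z)-\sum_{z\in\Gamma^-}\muCZ^+(P_z),
\end{equation}
where $c_1$ is the Chern number relative to the chosen trivializations.

Let $\mM$ be the space of finite energy surfaces up to reparametrization,
with the topology of $C^\infty_{\mathrm{loc}}$--convergence together with
uniform convergence up to the ends. For embedded $\tilde u$, the
\emph{normal Cauchy-Riemann operator} $\bL_{\tilde u}$ is the normal part of
the linearization of $v\mapsto Tv+\tilde J\circ Tv\circ j$. It acts on
normal vector fields that converge exponentially at each puncture to an
element of~$\ker\bA$. One calls $\tilde u$ \emph{regular} if
$\bL_{\tilde u}$ is onto. We need only the general Fredholm theory behind
this definition; see \cite[Theorem~0 and \S3]{Wen10a}, or \cite{HWZ99} for
nondegenerate orbits.
\begin{enumerate}
\item[(F1)] $\bL_{\tilde u}$ is Fredholm of index $\ind(\tilde u)$. Elements
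of its kernel are smooth, and are $C^1$--bounded with respect to cylindrical
coordinates on the ends and an $\RR$--invariant metric.
\item[(F2)] Near a regular $\tilde u$, the space $\mM$ is a manifold with
tangent space $\ker\bL_{\tilde u}$ at~$\tilde u$. The derivative of the map
$\ev_z$, which records the asymptotic orbit at $z$, sends an element of the
kernel to its limit at~$z$.
\end{enumerate}
A regular curve is \emph{strongly regular} if this derivative is nonzero
whenever $P_z$ lies on a Morse-Bott torus.

\begin{defn}
A \emph{finite energy foliation} is a smooth $\RR$--invariant foliation of
$\RR\times M$ by embedded finite energy surfaces of uniformly bounded
energy. It is \emph{stable of Morse-Bott type} if its asymptotic orbits make
up finitely many nondegenerate orbits and Morse-Bott tori, each leaf is
strongly regular, and each leaf has a neighborhood in $\mM$ consisting of
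leaves.
\end{defn}

\subsection{Outline of the proof}

If a surface in $M$ is transverse to $X$, then $J$ induces a complex
structure $j$ on it, and the graph of a function $h$ over the surface is
holomorphic when $\lambda=-dh\circ j$ there. For given $\lambda$ and $J$,
this is a differential equation for the surface and the function. But the
theorem lets us choose $\lambda$ and $J$. We therefore start from the
surfaces and the function, and use the equation to \emph{define} the data.
The contact condition then asks only that $h$ be strictly subharmonic.

Our surfaces are the fibers of the complement of a closed braid in
$S^1\times\CC$, and $h$ is essentially $|z|^2$ with a pole added along each
strand (\S\ref{subsec:braids}). The missing solid tori are filled with
rotationally symmetric models (\S\ref{subsec:tubes}), and this gives the
whole foliation at once (\S\ref{subsec:foliation}). In coordinates adapted
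to the foliation, $\bL_{\tilde u}$ has no zeroth order term, so its kernel
can be found by integrating by parts (\S\ref{sec:graphs}). Stability
follows (\S\ref{subsec:stability}). Finally, two extra strands in the braid
suffice to reach every homotopy class of plane fields, and Eliashberg's
classification identifies the contact structure (\S\ref{subsec:homotopy}).
Section~\ref{sec:one} proves Proposition~\ref{prop:one}, and plays no role
in the proof of the theorem.

\subsection{Discussion}

The proof in \cite{Wen08} cuts disks out of a holomorphic open book on
$S^3$, follows the resulting curves with boundary through a homotopy of
stable Hamiltonian structures, and lets their boundaries degenerate to
punctures. Most of the work goes into the compactness theorems that this
requires.

The shortest later approach that we know combines Etnyre's theorem that
overtwisted structures are planar \cite{Etn04} with the existence of
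holomorphic planar open books \cite{ACH05,Wen10b,Abb11}. The construction of
\cite{Wen10b} is the closest to ours. It was extended to decompositions
along tori in \cite{Wen13} and to spinal open books in \cite{LVW20}. It
makes the pages holomorphic for a stable Hamiltonian structure that is not
contact, and then perturbs to contact data. Automatic transversality and a
parametrized implicit function theorem show that the curves survive, and
positivity of intersections shows that they still foliate. Here the curves
are holomorphic for contact data from the start, so that whole step
disappears. We also need neither Etnyre's theorem nor the Giroux
correspondence.

Several ingredients are borrowed. The contact form on the braid complement
is of Thurston-Winkelnkemper type \cite{TW75}, and the resulting
decomposition of $M$ is a variant of the summed open books of \cite{Wen13}.
The solid torus models are special cases of those in \cite[\S4.2]{Wen08};
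we verify them from scratch. Realizing plane fields by twisting along a link
is Lutz's idea \cite{Lut77}. The formula $\lambda=-dh\circ j$ is the usual
one from Stein geometry, and we claim no novelty for
Lemma~\ref{lemma:graph}: complex structures lifted along the Reeb field
occur in \cite{CGHH11}, and explicit holomorphic foliations by copies of a
Liouville manifold in \cite{Avd23,Zho25}. Regularity of our leaves could
also be deduced from automatic transversality \cite{HLS97,HWZ99,Wen10a},
but we give a direct argument.

\section{Holomorphic graphs}
\label{sec:graphs}

In this section $\lambda$ is any contact form and $J$ is admissible.

\begin{lemma}
\label{lemma:graph}
Let $F\subset M$ be a surface transverse to $X$, and let $j$ be the complex
structure on $F$ with $\pi\circ j=J\circ\pi$. If $h:F\to\RR$ satisfies
$\lambda|_F=-dh\circ j$, then $p\mapsto(h(p),p)$ is $\tilde J$--holomorphic.
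\end{lemma}
\begin{proof}
The derivative takes $v\in TF$ to $dh(v)\p_a-dh(jv)X+\pi v$. Applying
$\tilde J$ gives $dh(jv)\p_a+dh(v)X+\pi jv$, which is the image of~$jv$.
\end{proof}

Now consider a family of graphs. Let $U\subset M$ be open, let
$\tau:U\to S^1$ satisfy $d\tau(X)>0$, and let $h:U\to\RR$ be smooth. Put
$b=a-h$, and assume that the level sets of $(b,\tau)$ in $\RR\times U$ are
$\tilde J$--holomorphic. The $1$--form
$$
\Theta=db+\mu\,d\tau,\qquad \mu=\frac{i+dh(X)}{d\tau(X)},
$$
vanishes on these level sets and has $\Theta(\p_a)=1$, $\Theta(X)=i$. Hence
it is complex linear and trivializes their normal bundles. A normal vector
field $\eta$ along a level set is determined by the two real functions
$$
\dot b=db(\eta),\qquad \dot\tau=d\tau(\eta).
$$

\begin{prop}
\label{prop:kernel}
Let $\tilde u$ be a finite energy surface parametrizing a level set of
$(b,\tau)$, and suppose $\bL_{\tilde u}\eta=0$. Assume that each end has
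holomorphic coordinates $(s,x)\in[0,\infty)\times S^1$ in which
\begin{equation}
\label{eqn:ends}
\mu=iq(s)\ \text{ with $q>0$},\qquad\text{and}\qquad
\dot b\,\dot\tau_x=O(e^s).
\end{equation}
Then $\dot b$ and $\dot\tau$ are constant.
\end{prop}
\begin{proof}
For any map $v$ into $\RR\times U$, complex linearity of $\Theta$ gives
$$
\tfrac12\Theta\circ(Tv+\tilde J\circ Tv\circ j)
=\bar\p(b\circ v)+(\mu\circ v)\,\bar\p(\tau\circ v).
$$
Since $b$ and $\tau$ are constant along $\tilde u$, the linearized equation
is $\bar\p\dot b+\mu\,\bar\p\dot\tau=0$. In other words,
$\alpha=d\dot b+\mu\,d\dot\tau$ has type $(1,0)$. Therefore
$$
(\Im\mu)\,d\dot b\wedge d\dot\tau=\Re\alpha\wedge\Im\alpha\ge0,
$$
with equality only where $\alpha=0$. As $\Im\mu>0$, it suffices to show that
the nonnegative form $d\dot b\wedge d\dot\tau$ vanishes. By Stokes' theorem,
this will follow if
$$
\Phi(s):=\int_{\{s\}\times S^1}\dot b\,d\dot\tau\le0
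$$
on every end and for every~$s$.

On an end the equation reads $\dot b_s=q\dot\tau_x$,
$\dot b_x=-q\dot\tau_s$. In terms of $L^2(S^1)$--norms,
$$
\Phi'=\int_{S^1}(\dot b_s\dot\tau_x-\dot b_x\dot\tau_s)\,dx
=q\|\dot\tau_x\|^2+q^{-1}\|\dot b_x\|^2
\ge2\|\dot b_x\|\,\|\dot\tau_x\|\ge2\Phi.
$$
The last step is Wirtinger's inequality, which applies because subtracting
the mean from $\dot b$ does not change~$\Phi$. So $e^{-2s}\Phi$ is
nondecreasing. It tends to zero by \eqref{eqn:ends}, and hence $\Phi\le0$.
\end{proof}

\section{The main construction}
\label{sec:construction}

\subsection{Surgery on closed braids}
\label{subsec:braids}

Identify the complement of an unknot in $S^3$, the \emph{axis}, with
$S^1\times\CC$, preserving orientations. Write $(t,z)$ for the coordinates,
so that the circles $S^1\times\{z\}$ are meridians of the axis. The level
sets of $t$ will be called \emph{fibers}. They carry the standard complex
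structure $j$, area form $\omega$ and Laplacian~$\Delta$. A \emph{closed
braid} is a link in $S^1\times\CC$ transverse to the fibers. A component
with $m$ strands can be parametrized as $y\mapsto(my,\zeta(y))$ for
$y\in S^1$, and it has tubular coordinates
$$
(y,w)\mapsto(my,\zeta(y)+w),\qquad w\in\CC\text{ small}.
$$

\begin{lemma}
\label{lemma:poles}
Suppose $\Delta h>0$ on an open set containing a closed braid~$L$. Then $h$
can be changed within any given neighborhood of $L$ so that $\Delta h>0$
away from $L$, and $h=\epsilon^2/(4|w|^2)$ near $L$ for some $\epsilon>0$.
\end{lemma}
\begin{proof}
Take a cutoff function $\psi$ equal to $1$ on $[0,\frac12]$ and to $0$ on
$[1,\infty)$, fix a small $\delta>0$, and replace $h$ by
$$
\psi(|w|/\delta)\,\frac{\epsilon^2}{4|w|^2}
+\bigl(1-\psi(|w|/\delta')\bigr)h,\qquad 0<\delta'<\delta/2.
$$
For small $\epsilon$, the Laplacian is positive where $|w|\ge\delta/2$.
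Where $|w|\le\delta/2$, the first term has Laplacian $\epsilon^2|w|^{-4}$.
The Laplacian of the second term is positive for $|w|\ge\delta'$, and is
$O(\delta'^{-2})$ for $|w|\le\delta'$. So it suffices to take $\delta'$
small.
\end{proof}

Every link in $S^3$ is isotopic to a closed braid \cite{Ale23}. Thus $M$ is
given by surgery on a framed closed braid $B$ with $n$ components. Apply the
lemma to $B$ and $h=|z|^2/4$. Near a component of $B$ whose framing is
represented by the curves $w=\text{const}\cdot e^{iky}$, define coordinates
$(r,x,y)$ by
$$
re^{ix}=\epsilon e^{iky}/w.
$$
Near the axis, put $re^{ix}=z$, $y=t$ and $m=1$. In all cases
$dr\wedge dx\wedge dy$ is positive, and for large $r$,
\begin{equation}
\label{eqn:collar}
h=r^2/4,\qquad t=my,\qquad j\p_r=r^{-1}\p_x.
\end{equation}
Remove the $n+1$ regions $\{r>r_0\}$, for a large $r_0$, and call the
remaining compact manifold~$Y_B$. It is the exterior of a link in $S^3$, and
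$M$ is recovered by attaching $n+1$ solid tori in which the $y$--circles
bound disks. We fix $Y_B$ from now on.

Let $K$ be any closed braid in the interior of $Y_B$; it will be chosen in
\S\ref{subsec:homotopy}. Apply the lemma again, now to $K$, and define
$(r,x,y)$ near $K$ in the same way with $k=0$. Removing thin tubes
$\{r>r_0\}$ around $K$ (with a new value of~$r_0$) leaves a compact manifold
$Y\subset Y_B$. The map $t:Y\to S^1$ is a fibration with connected planar
fibers, $\Delta h>0$ on $Y$, and \eqref{eqn:collar} holds near~$\p Y$.

\subsection{Two foliated solid tori}
\label{subsec:tubes}

Fix $r_0<r_1<r_2$ and an irrational number $\kappa\in(0,\frac12)$. On
$[r_0,r_2]\times S^1\times S^1$, with coordinates $(r,x,y)$, put
$\rho=r_2-r$. Collapsing the $x$--circles at $\rho=0$ gives a solid torus
with radial coordinate $\rho$, which we call a \emph{Lutz tube}. Collapsing
the $y$--circles instead gives a \emph{surgery tube}. On either one, let
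$$
\lambda=f(r)\,dx+g(r)\,dy,
$$
where, for a given constant $G>0$, we require:
\begin{enumerate}
\item[(a)] $(f,g)=(r^2/2,G)$ near $r_0$.
\item[(b)] Near $r_2$, $(f,g)=(\rho^2/2,-1)$ in a Lutz tube, and
$(f,g)=(\kappa\rho^2/2-1,-\rho^2/2)$ in a surgery tube.
\item[(c)] $f'>0$ on $[r_0,r_1)$, $f'<0$ on $(r_1,r_2)$, and $f'=r_1-r$
near~$r_1$.
\item[(d)] $D:=f'g-fg'>0$ on $[r_0,r_2)$.
\end{enumerate}
To arrange this, choose $f$ first, independently of~$G$. Where $f\ne0$,
condition~(d) says $(g/f)'<0$. In a Lutz tube, $f>0$ on $[r_0,r_2)$, and we
let $g/f$ decrease to~$-\infty$. In a surgery tube, $f$ has a single zero
$r_*$. We set $g=-1$ near $r_*$, and let $g/f$ decrease to $-\infty$ on
$[r_0,r_*)$ and from $+\infty$ to $0$ on $(r_*,r_2]$.

Since $\lambda\wedge d\lambda=D\,dr\wedge dx\wedge dy$, the form is contact
for $\rho>0$. Its Reeb field and a symplectic frame $(\p_r,V)$ for its kernel
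are given by
$$
X=\frac{f'\p_y-g'\p_x}{D},\qquad V=\frac{g\p_x-f\p_y}{D}.
$$
Define $J\p_r=V$. Everything we need will come from the identity
\begin{equation}
\label{eqn:dx}
\p_x=fX+f'V.
\end{equation}

Both $\lambda$ and $J$ extend smoothly over the core. Indeed, use the local
coordinates $(\theta,\phi)=(-y,x)$ in a Lutz tube, and
$(\theta,\phi)=(-x,\kappa x-y)$ in a surgery tube. Near the core,
$\lambda$ is then the standard contact form $d\theta+\frac12\rho^2d\phi$, and
$J\p_\rho=\rho^{-1}\p_\phi-\frac12\rho\,\p_\theta$. So $J$ is the lift to
$\ker\lambda$ of the standard complex structure in the
coordinate~$\rho e^{i\phi}$.

A surgery tube is overtwisted. For $g$ vanishes at some $r'\in(r_0,r_*)$,
and the disk $\{r\ge r',\ x=\rho^2\}$ has Legendrian boundary, along which
it is transverse to $\ker\lambda$ because $f(r')\ne0$.

\subsubsection*{Orbits}
On the torus $\{r=r_1\}$ we have $X=\p_x/f$, so the $x$--circles are closed
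orbits. Differentiating \eqref{eqn:dx} at $r_1$ gives $f[\p_r,X]=V$, while
$[V,X]=0$. In the frame $(\p_r,V)$, therefore,
$$
\bA=-i\p_x-\diag(1,0).
$$
Its kernel is spanned by $V$, so the torus is Morse-Bott. The matrix
$\diag(1+\epsilon,\epsilon)$ generates less than one full positive turn,
and $\diag(1-\epsilon,-\epsilon)$ generates a hyperbolic flow. Hence
$\muCZ^-=1$ and $\muCZ^+=0$.

The core of a surgery tube is an orbit of period $2\pi$. In one period the
flow rotates the transverse coordinate
$\rho e^{-iy}=e^{i\kappa\theta}\rho e^{i\phi}$ through the angle
$2\pi\kappa$. So the core is nondegenerate, with $\muCZ^\pm=1$ in the
trivialization given by $\p_r$ along $\{y=\text{const}\}$.

\subsubsection*{Leaves}
By \eqref{eqn:dx} we have $\tilde J(f\p_a+f'\p_r)=\p_x$. Thus the maps
\begin{equation}
\label{eqn:ode}
(s,x)\mapsto(a(s),r(s),x,y_0),\qquad
\frac{da}{ds}=f(r),\quad\frac{dr}{ds}=f'(r),
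\end{equation}
are $\tilde J$--holomorphic. The solutions with $r\equiv r_1$ are orbit
cylinders. The others are the translates of the graph over $\{y=y_0\}$ of a
function $h(r)$ with $h'=f/f'$. As $s\to+\infty$, they satisfy
$|r-r_1|=\text{const}\cdot e^{-s}$ and $da/ds\to f(r_1)>0$. So each has a
positive end at the simple orbit $\{r=r_1,\ y=y_0\}$. As $s$ decreases,
there are three cases.
\begin{itemize}
\item If $r<r_1$, the curve reaches the boundary of the tube. Near the
boundary $h'=r/2$, and we normalize $h=r^2/4$.
\item If $r>r_1$ in a Lutz tube, then eventually
$\rho=\text{const}\cdot e^s$ and $h=\rho^2/4+\text{const}$. The curve closes
up smoothly to a plane.
\item If $r>r_1$ in a surgery tube, then eventually
$\rho=\text{const}\cdot e^{\kappa s}$, and $da/ds\to-1$. In the coordinates
$(-s,-x)$ this is a second positive end, asymptotic to the simply covered
core.
\end{itemize}
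Together with the orbit cylinder over the core in the surgery case, these
curves foliate the symplectization of the tube. The foliation is smooth
along the orbit cylinders too, because near them it is tangent to the smooth
plane field spanned by $\p_x$ and~$\tilde J\p_x$.

\subsection{Foliating the braid complement}
\label{subsec:foliation}

By \eqref{eqn:collar}, the fiberwise $1$--form $-dh\circ j$ equals
$\frac12r^2dx$ near~$\p Y$. Using a partition of unity, extend it to a
$1$--form $\beta$ on $Y$ that equals $\frac12r^2dx$ near~$\p Y$. On the
fibers $d\beta=(\Delta h)\,\omega$, so $dt\wedge d\beta>0$. For a large
constant $C$, the form
$$
\lambda=C\,dt+\beta
$$
is therefore a positive contact form with $\lambda(\p_t)>0$ and $dt(X)>0$.
Define $J$ by $J\pi v=\pi jv$ for all $v$ tangent to the fibers. It is
admissible because $d\lambda(\pi v,\pi jv)=d\beta(v,jv)>0$ for $v\ne0$. By
Lemma~\ref{lemma:graph}, the graphs of $h+\text{const}$ over the fibers are
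$\tilde J$--holomorphic.

Near a component of $\p Y$ we have $\lambda=\frac12r^2dx+Cm\,dy$, and
$J\p_r=r^{-1}\pi\p_x=V$ by \eqref{eqn:dx}. These are the data near the
boundary of a tube with $G=Cm$. Attach surgery tubes along $\p Y_B$, and Lutz
tubes along the remaining components of~$\p Y$. The Lutz tubes just restore
the neighborhood of $K$ that was removed. We identify them with it by
keeping $x$ and $y$ and changing the radial coordinate so that $\rho=|w|$
near~$K$. The result is a contact form $\lambda_K$ and an admissible $J$
on~$M$. There is at least one surgery tube, so $\ker\lambda_K$ is
overtwisted.

Since $h=r^2/4$ on both sides of $\p Y$, the graphs over the fibers join
smoothly with the curves \eqref{eqn:ode}. Each becomes a sphere with
positive punctures. Its ends in a given tube approach the $m$ distinct
simple orbits $\{r=r_1,\ y=y_0\}$ for which $my_0$ is the value of $t$ on
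the fiber.

We now have a smooth $\RR$--invariant foliation of $\RR\times M$ by embedded
holomorphic curves. By Stokes' theorem, the energy of a leaf is at most the
sum of the periods at its positive ends, which is uniformly bounded. The
asymptotic orbits form one Morse-Bott torus in each tube, together with the
$n+1$ cores of the surgery tubes. Every leaf other than an orbit cylinder is
a sphere with positive punctures at distinct simple orbits.

\subsection{Stability}
\label{subsec:stability}

\begin{prop}
\label{prop:stable}
This foliation is stable of Morse-Bott type, and its leaves other than orbit
cylinders have index~$2$.
\end{prop}
\begin{proof}
Let $\tilde u=(a,u)$ be a leaf that is not an orbit cylinder. Then
$\pi\circ Tu:T\dot\Sigma\to u^*\ker\lambda_K$ is a complex isomorphism
taking $\p_s$ to a real multiple of $\p_r$ on each end. In the
trivializations of \S\ref{subsec:tubes}, the relative Chern number is thus
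$\chi(\dot\Sigma)$, and \eqref{eqn:index} gives
$$
\ind(\tilde u)=\chi(\dot\Sigma)+\#\Gamma=2.
$$

The leaf is a level set of $(b,\tau)$ as in \S\ref{sec:graphs}. In a region
$\{r>r_1\}$ we take $\tau=-y$. In the region containing $Y$ we take
$\tau=t$, extended into the tubes as~$my$. Let $\eta\in\ker\bL_{\tilde u}$;
we check \eqref{eqn:ends}. In a tube, $dh(X)=0$ and $d\tau(X)$ is a positive
function of $r$, which gives the first condition. The smooth vector field
$\p_x$ preserves $d\tau$ and $\eta$ is $C^1$--bounded, so
$$
|\dot b\,\dot\tau_x|\le\text{const}\cdot|db|\,|d\tau|,
\qquad\text{where }\ db=da-(f/f')\,dr.
$$
At an end approaching a torus, the right side is
$O(|r-r_1|^{-1})=O(e^s)$. At an end approaching a core, it is
$O(\rho^{-2})=O(e^{2\kappa s})$, and $2\kappa<1$.

By Proposition~\ref{prop:kernel}, $\dot b$ and $\dot\tau$ are constant, so
$\dim\ker\bL_{\tilde u}\le2$. Since the index is $2$, the operator is onto
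and all pairs of constants occur. The form $d\tau$ extends smoothly to the
Morse-Bott tori, so an element of the kernel with $\dot\tau=1$ has nonzero
limit at each puncture approaching one of them. Thus $\tilde u$ is strongly
regular.

By (F2), $\mM$ is a $2$--manifold near~$\tilde u$. The nearby level sets of
$(b,\tau)$ give an injection of an open subset of $\RR^2$ into it. This
injection is continuous, as the ends of these leaves differ only by
translations in $a$ and~$y$. By invariance of domain, its image is a
neighborhood of~$\tilde u$.

Finally, let $\tilde u$ be an orbit cylinder. Then
$\bL_{\tilde u}=\p_s-\bA$, and expansion in eigenfunctions of $\bA$ shows
that the bounded solutions are the $s$--independent elements of $\ker\bA$.
They form a space of dimension $0$ over a core and $1$ over an orbit in a
torus. In both cases this equals the index $\muCZ^--\muCZ^+$, and nonzero
solutions have nonzero limits. So $\tilde u$ is strongly regular. In the
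first case it is isolated in~$\mM$. In the second, the nearby orbit
cylinders fill a neighborhood of it, again by invariance of domain.
\end{proof}

\subsection{Choosing the homotopy class}
\label{subsec:homotopy}

It remains to choose~$K$. We use Pontryagin's classification
\cite{Pon41,CRS07}. Homotopy classes of maps $M\to S^2$ correspond, by taking
the preimage of a regular value, to framed cobordism classes of framed links
in~$M$. Moreover, two homologous framed links become framed cobordant after
adding to one of them a suitable number of small split unknots, all with
framing $+1$ or all with framing~$-1$.

\begin{prop}
\label{prop:homotopy}
Every homotopy class of nowhere zero $1$--forms on $M$ contains $\lambda_K$
for some closed braid $K\subset Y_B$ with two strands.
\end{prop}
\begin{proof}
\textit{Step~1: a coframe.} There is a coframe $(e_0,e_1,e_2)$ on $M$ with
$e_0=dt$ on~$Y_B$. To see this, start with any coframe, and view $dt$ as a
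map $Y_B\to S^2$. This map pulls $TS^2$ back to a bundle isomorphic to
$\ker dt$, which is trivial. As $Y_B$ is a link exterior in $S^3$, its
second cohomology is torsion free, so the map is zero on~$H^2$. Since $Y_B$
has the homotopy type of a $2$--complex, the map is nullhomotopic. Lift a
nullhomotopy to a homotopy of coframes over $Y_B$, and extend that over~$M$.

We use this coframe to regard nowhere zero $1$--forms as maps to $S^2$, and
take preimages of the point~$-e_0$.

\textit{Step~2: the framed link of $\lambda_K$.} On the surgery tubes and a
thin collar around them, $\lambda_K$ differs from $\lambda_\emptyset$ only
in the function~$g$. Linear interpolation between the two has no zeros,
since $g=-1$ where $f=0$. In the collar it is never a multiple of $dt$,
since $f>0$ there. So, without affecting the preimage in $Y_B$, we may
homotope $\lambda_K$ to agree on the surgery tubes with one fixed generic
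perturbation of~$\lambda_\emptyset$. These tubes then contribute a framed
link $Z$ that does not depend on~$K$.

The preimage in $Y_B$ is exactly~$K$. Indeed, $\lambda_K(\p_t)>0$ on~$Y$. In
a Lutz tube, $\lambda_K$ restricts to the fibers as $f\,dx$, which vanishes
only on $K$, and along $K$ we have $\lambda_K=-dt/m$. Near $K$ this
restriction is
$$
\tfrac12\rho^2dx=-\tfrac12\,\omega(w,\cdot).
$$
It follows that $K$ is cut out transversely. Its framing is the vector field
$\nu$ tangent to the fibers that satisfies $\omega(\nu,\cdot)=-e_1$ on them.
This field is defined on all of $Y_B$ and does not depend on~$K$. After
possibly replacing $e_2$ by $-e_2$ once and for all, $K$ is oriented by~$dt$.
Thus $\lambda_K$ corresponds to the framed link $Z\cup(K,\nu)$.

\textit{Step~3: the choice of $K$.} Start with two circles
$S^1\times\{z\}$ close to the boundary torus of $Y_B$ that surrounds the
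axis. They are nullhomologous in~$M$. The group $H_1(M)$ is generated by the
meridians of $B$, so each of its elements is represented by a loop in a
fiber of~$Y_B$. Let the first strand run around such a loop during a short
interval of $t$, avoiding the second. In this way $Z\cup K$ can be given any
homology class.

Since the fibers are connected, we may also assume that the two strands run
parallel through a small ball in $Y_B$. After a homotopy, $\nu$ is constant
on this ball, and so gives the blackboard framing. Insert $k$ half twists
between the strands there, for any $k\in\ZZ$. The result is again a closed
braid with two strands. Two saddle moves, one on each side of a crossing,
remove that crossing and split off a figure-eight curve, which is an unknot
whose framing is the sign of the crossing. Up to framed cobordism we have
therefore added $|k|$ split unknots, each framed by the sign of~$k$. By
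Pontryagin's classification, every homotopy class is reached.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $K$ so that $\ker\lambda_K$ is homotopic to $\xi$ as a cooriented
plane field. Both are overtwisted. By Eliashberg's theorem \cite{Eli89},
overtwisted contact structures on a closed $3$--manifold that are homotopic
as plane fields are isotopic. Use such an isotopy to transport $\lambda_K$,
$J$ and the foliation of \S\ref{subsec:foliation}. By that section and
Proposition~\ref{prop:stable}, they have all the stated properties.
\end{proof}

\section{Foliations with one nondegenerate orbit}
\label{sec:one}

We now prove Proposition~\ref{prop:one}. Let $M$ be a homology sphere with a
foliation as in that statement, and let $\pP$ be the union of the asymptotic
orbits. It consists of one nondegenerate orbit $P$ and finitely many tori,
which are pairwise disjoint by the Morse-Bott condition. We use a standard
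property of finite energy foliations
\cite[Proposition~1.4 and Corollary~1.5]{Wen08}: the leaves other than orbit
cylinders project to embedded surfaces that foliate $M\setminus\pP$. We call
these surfaces \emph{pages}. They are closed subsets of $M\setminus\pP$, and
the Cauchy-Riemann equation makes them positively transverse to~$X$.

\begin{lemma}
\label{lemma:pages}
Let $U$ be a component of $M\setminus\pP$.
\begin{enumerate}
\item[(i)] Each page in $U$ meets some loop in $U$ exactly once,
transversely.
\item[(ii)] The quotient of $\pi_1(U)$ by the normal subgroup $N$ generated
by loops in pages is cyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise a page $F$ would separate~$U$. The Reeb flow preserves $U$,
so its time one map would send the positive side of $F$ into itself, missing
a nonempty open subset. This is impossible, since the flow preserves a
finite volume.

(ii) Let $F$ be the projection of a leaf $\tilde u$, let $p\in F$, and let
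$I$ be a short Reeb segment that meets $\overline F$ only at~$p$. By
stability, the curves near $\tilde u$ in $\mM$ form a $2$--manifold of
leaves. Each meets $\RR\times I$ exactly once, and the intersection point is
a continuous injective function of the curve. By invariance of domain, all
pages that pass close enough to $p$ come from curves close to~$\tilde u$.
They therefore meet $I$ exactly once, and lie in any prescribed neighborhood
of~$\overline F$. So the space $\Lambda$ of pages in $U$ is a connected
Hausdorff $1$--manifold.

The covering of $U$ associated to $N$ is trivial over each page. Its space
of pages is thus a connected regular covering of $\Lambda$ with the same
deck group. Hence $\pi_1(U)/N$ is a quotient of $\pi_1(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Each torus $T\subset\pP$ separates~$M$. Let $W$ be the closure of the side
that does not contain~$P$. Since $M$ is a homology sphere, $H_1(W)\cong\ZZ$
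and $H_1(T)\to H_1(W)$ is onto.

\textbf{Claim:} \textit{$\pi_1(W)$ is cyclic, and the orbits on $T$ are
contractible in~$W$.}

We use induction on the number of tori in~$W$. Let $U\subset W$ be the
component of $M\setminus\pP$ adjacent to~$T$. Then
$W=\overline U\cup W_1\cup\dots\cup W_\ell$ with $\ell\ge0$, and the claim
holds for each~$W_i$. In particular $\pi_1(\p W_i)$ maps onto
$\pi_1(W_i)=H_1(W_i)$, so $\pi_1(U)\to\pi_1(W)$ is onto by van Kampen's
theorem.

Take a page in $U$, with $m\ge0$ ends on $T$, and cap off its other ends by
singular disks in the~$W_i$. By Lemma~\ref{lemma:pages}(i), the resulting
planar surface generates $H_2(W,T)\cong\ZZ$. All ends are positive and
simply covered, so its boundary is $m\gamma$, where $\gamma\in H_1(T)$ is
the class of an orbit. The exact sequence of the pair gives
$$
H_1(T)/\langle m\gamma\rangle\cong H_1(W)\cong\ZZ,
$$
which forces $m=1$. The capped page is then a disk, so the orbits on $T$ are
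contractible in~$W$. Now every page in $U$ is planar and has all its ends
contractible in~$W$. Hence $N$ maps trivially to $\pi_1(W)$, which is cyclic
by Lemma~\ref{lemma:pages}(ii). This proves the claim.

Finally, let $U$ be the component adjacent to~$P$. As before,
$\pi_1(U)\to\pi_1(M)$ is onto, and we can cap off all ends of a page in $U$
that lie on tori. The result is not closed, by Lemma~\ref{lemma:pages}(i)
and $H_2(M)=0$. Since the asymptotic orbits of a leaf are distinct, it is a
disk bounded by~$P$. So $N$ maps trivially to $\pi_1(M)$. This group is
therefore cyclic, and it is trivial because $H_1(M)=0$.
\end{proof}

\begin{thebibliography}{CGHH11}

\bibitem[Abb11]{Abb11}
C.~Abbas, \emph{Holomorphic open book decompositions}, Duke Math. J.
\textbf{158} (2011), 29--82.

\bibitem[ACH05]{ACH05}
C.~Abbas, K.~Cieliebak and H.~Hofer, \emph{The Weinstein conjecture for
planar contact structures in dimension three}, Comment. Math. Helv.
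\textbf{80} (2005), 771--793.

\bibitem[Ale23]{Ale23}
J.~W. Alexander, \emph{A lemma on systems of knotted curves}, Proc. Nat.
Acad. Sci. USA \textbf{9} (1923), 93--95.

\bibitem[Avd23]{Avd23}
R.~Avdek, \emph{An algebraic generalization of Giroux's criterion},
arXiv:2307.09068.

\bibitem[CRS07]{CRS07}
M.~Cencelj, D.~Repov\v{s} and M.~Skopenkov, \emph{Classification of framed
links in $3$--manifolds}, Proc. Indian Acad. Sci. Math. Sci. \textbf{117}
(2007), 301--306.

\bibitem[CGHH11]{CGHH11}
V.~Colin, P.~Ghiggini, K.~Honda and M.~Hutchings, \emph{Sutures and contact
homology~I}, Geom. Topol. \textbf{15} (2011), 1749--1842.

\bibitem[Eli89]{Eli89}
Y.~Eliashberg, \emph{Classification of overtwisted contact structures on
$3$--manifolds}, Invent. Math. \textbf{98} (1989), 623--637.

\bibitem[Etn04]{Etn04}
J.~B. Etnyre, \emph{Planar open book decompositions and contact structures},
Int. Math. Res. Not. (2004), no.~79, 4255--4267.

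\bibitem[HLS97]{HLS97}
H.~Hofer, V.~Lizan and J.-C. Sikorav, \emph{On genericity for holomorphic
curves in four-dimensional almost-complex manifolds}, J. Geom. Anal.
\textbf{7} (1997), 149--159.

\bibitem[HWZ99]{HWZ99}
H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Properties of pseudoholomorphic
curves in symplectizations. III. Fredholm theory}, Topics in nonlinear
analysis, Birkh\"auser, 1999, 381--475.

\bibitem[HWZ03]{HWZ03}
H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Finite energy foliations of tight
three-spheres and Hamiltonian dynamics}, Ann. of Math. \textbf{157} (2003),
125--255.

\bibitem[Lic62]{Lic62}
W.~B.~R. Lickorish, \emph{A representation of orientable combinatorial
$3$--manifolds}, Ann. of Math. \textbf{76} (1962), 531--540.

\bibitem[LVW20]{LVW20}
S.~Lisi, J.~Van Horn-Morris and C.~Wendl, \emph{On symplectic fillings of
spinal open book decompositions II: Holomorphic curves and classification},
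arXiv:2010.16330.

\bibitem[Lut77]{Lut77}
R.~Lutz, \emph{Structures de contact sur les fibr\'es principaux en cercles
de dimension trois}, Ann. Inst. Fourier \textbf{27} (1977), no.~3, 1--15.

\bibitem[Pon41]{Pon41}
L.~Pontrjagin, \emph{A classification of mappings of the three-dimensional
complex into the two-dimensional sphere}, Mat. Sbornik N.S. \textbf{9(51)}
(1941), 331--363.

\bibitem[TW75]{TW75}
W.~P. Thurston and H.~E. Winkelnkemper, \emph{On the existence of contact
forms}, Proc. Amer. Math. Soc. \textbf{52} (1975), 345--347.

\bibitem[Wal60]{Wal60}
A.~H. Wallace, \emph{Modifications and cobounding manifolds}, Canad. J.
Math. \textbf{12} (1960), 503--528.

\bibitem[Wen08]{Wen08}
C.~Wendl, \emph{Finite energy foliations on overtwisted contact manifolds},
Geom. Topol. \textbf{12} (2008), 531--616. Statements and numbering are
cited from arXiv:math/0611516.

\bibitem[Wen10a]{Wen10a}
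C.~Wendl, \emph{Automatic transversality and orbifolds of punctured
holomorphic curves in dimension four}, Comment. Math. Helv. \textbf{85}
(2010), 347--407.

\bibitem[Wen10b]{Wen10b}
C.~Wendl, \emph{Open book decompositions and stable Hamiltonian structures},
Expo. Math. \textbf{28} (2010), 187--199.

\bibitem[Wen13]{Wen13}
C.~Wendl, \emph{A hierarchy of local symplectic filling obstructions for
contact $3$--manifolds}, Duke Math. J. \textbf{162} (2013), 2197--2283.

\bibitem[Zho25]{Zho25}
Z.~Zhou, \emph{Unknottedness of symplectic submanifold fillings},
arXiv:2506.06807.

\end{thebibliography}

\end{document}
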